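\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{A Method of Optimal Order for the Evolution of Nondiagonal Parton
Distributions in the DGLAP Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm for evolving nondiagonal parton distributions in the
DGLAP region and prove that it is stable and convergent. For analytic input of
the usual form, its weighted error with $N$ grid points is at most
$C\exp(-c\sqrt N)$, uniformly in the asymmetry $\Delta$ and including the
diagonal case. Grid methods of fixed order converge only like a power of $N$.
We also prove that no algorithm using $N$ linear measurements of the input can
improve the order of the exponent. The results hold for the LO singlet and
non-singlet equations and for the NLO non-singlet equations. At LO the method
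needs no numerical integration, reaches an accuracy $\epsilon$ in
$O(\ln^3\epsilon^{-1}\ln\ln\epsilon^{-1})$ operations, and also has an error
bound at $x=\Delta$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The analysis of deeply virtual Compton scattering and of exclusive meson
production requires nondiagonal, or generalized, parton distributions over a
wide range of scales and asymmetries. Freund and Guzey \cite{FG} solved their
LO evolution equations in the DGLAP region by integrating the kernels against
piecewise quadratic interpolants. They observed convergence, and agreement with
diagonal evolution, at the level of $0.5\%$. Later codes added the ERBL region
and the NLO kernels \cite{FM}, faster quadrature \cite{Vin} and better
interpolation \cite{Bert,Freese}. The equations can also be solved through
conformal moments \cite{Shuv,KM,MKS,MS,KMP}. To our knowledge, the accuracy of
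all these implementations rests on numerical tests, and it has not been
determined how fast an evolution algorithm can converge.

In this paper we settle that question in the DGLAP region, up to the constant
in the exponent. The key observation is that, in the variable
$t=\ln[(1-x)/(x-\Delta)]$, the singular part of the kernels is a convolution
which does not depend on $\Delta$. All results are analytical, and no numerical
runs are reported.

Sec.\ \ref{def} recalls the evolution equations. In Sec.\ \ref{alg} we
transform them and describe the algorithm. Sec.\ \ref{ana} states and proves
the error bounds and compares them with earlier work. We conclude in
Sec.\ \ref{concl}.

\section{Review of the Evolution Equations and Kernels}
\label{def}

We use the kinematics of Ref.\ \cite{FG}. The two partons carry momentum
fractions $x$ and $x-\Delta$, with $0\le\Delta<x<1$. The distributions $q$ and
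$g$ reduce to $xQ(x)$ and $xG(x)$ at $\Delta=0$. We write $f=(q,g)^T$,
$\bar a=1-a$ for any quantity $a$, and
\begin{equation}
\tau=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\frac{\alpha_s}{2\pi},\qquad
a=\frac xy,\qquad b=\frac{x-\Delta}{y-\Delta}.
\end{equation}
The LO singlet equation \cite{Ji,Rad,FG} is
\begin{equation}
\partial_\tau f(x)=\lim_{\delta\to0}\left[\int_{x+\delta}^1\frac{dy}{y-x}
P(a,b)f(y)-\Gamma\ln\frac{x(x-\Delta)}{\delta^2}\,f(x)\right]+Df(x),
\label{evol}
\end{equation}
where $\Gamma={\rm diag}(C_F,N_c)$, $D={\rm diag}(3C_F/2,\beta_0/2)$,
$\beta_0=(11N_c-2N_F)/3$ and
\begin{align}
P_{qq}&=C_F\,a(1+ab), & P_{qg}&=N_F\,a\bar b\,(ab+\bar a\bar b),\nonumber\\
P_{gq}&=C_F\,\bar a(1+\bar a\bar b), &
P_{gg}&=N_c\left[a^2+b^2+2\bar a\bar b(1+ab)\right].
\label{kern}
\end{align}
The non-singlet equation is the $qq$ entry alone. The limit in
Eq.\ (\ref{evol}) implements the ordinary and the generalized $+$ prescription,
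and it exists because $P(1,1)=2\Gamma$.

Individual terms of Eq.\ (\ref{evol}) diverge for $x\to\Delta$. The code of
Ref.\ \cite{FG} regroups them and treats $x=\Delta$, $\Delta\ll x$ and the
general case separately. For the terms with a nontrivial dependence on $\Delta$
it needs $N(N-1)/2$ integrals.

\section{Differences between Grid Algorithms and the Present One}
\label{alg}

Grid algorithms interpolate $f$ locally and then integrate the kernel. We
instead write the kernel in terms of operators which are diagonal either on the
grid or in its Fourier transform.

\subsection{The Variable $t$}
\label{var}

Let
\begin{equation}
r=e^t=\frac{1-x}{x-\Delta},\qquad z=\frac1{1+r},\qquad
\eta=\frac{x-\Delta}{x}=\frac{1-\Delta}{1+\Delta r}.
\end{equation}
Then $x=(1+\Delta r)z$ and $x-\Delta=(1-\Delta)z$, so $x=1$ and $x=\Delta$
correspond to $t=-\infty$ and $t=+\infty$. Let $y$ correspond to $t-s$ with
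$s>0$, and put $\rho=e^{-s}$. A prime on $z,\eta$ or $f$ will mean evaluation
at $t-s$. From $y-x=(1-\Delta)(1-\rho)\,r\,zz'$ one finds
\begin{equation}
b=z+\bar z\rho,\qquad \bar b=(1-\rho)\bar z,\qquad \bar a=\eta'\bar b,
\label{ab}
\end{equation}
\begin{equation}
b\,\frac{dy}{y-x}=\frac{ds}{e^s-1}\equiv d\nu(s),\qquad
\bar b\,\frac{dy}{y-x}=\bar z'\,ds .
\label{meas}
\end{equation}
We insert $a=1-\eta'\bar b$ in Eq.\ (\ref{kern}) and obtain
$P=2\Gamma b+\bar b\,R(b,\eta')$, with
\begin{align}
R_{qq}(b,\eta)&=C_F\left[1-\eta(1+2b)+\eta^2b\bar b\right],\nonumber\\
R_{qg}(b,\eta)&=N_F(1-\eta\bar b)\left[b+\eta\bar b(1-2b)\right],\nonumber\\
R_{gq}(b,\eta)&=C_F\,\eta(1+\eta\bar b^2),\nonumber\\
R_{gg}(b,\eta)&=N_c\left[\bar b(1+\eta^2)-2\eta b^2-2\eta^2b\bar b^2\right].
\label{R}
\end{align}
The cutoff $y>x+\delta$ becomes $s>s_\delta$, where
$s_\delta=\delta/[(1-\Delta)z\bar z]+O(\delta^2)$. Since
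$\int_{s_\delta}^\infty d\nu=-\ln s_\delta+o(1)$, the logarithms combine to
$-2\ln s_\delta-\ln[x(x-\Delta)/\delta^2]\to\ln(\bar z^2\eta)$. Hence
Eq.\ (\ref{evol}) is equivalent to
\begin{equation}
\partial_\tau f=Af,\qquad A=\Gamma(V-2S)+D+B,
\label{new}
\end{equation}
\begin{equation}
V=\ln(\bar z^2\eta),\qquad Sf=\int_0^\infty d\nu\,(f-f'),\qquad
Bf=\int_0^\infty ds\,\bar z'R(b,\eta')f'.
\label{VSB}
\end{equation}

The operator $S$ is a convolution. For ${\rm Re}\,\mu>-1$ it multiplies
$e^{\mu t}$ by the harmonic sum $S_1(\mu)=\psi(1+\mu)-\psi(1)$. The operator
$B$ factorizes as well. Write $R=\sum_{i=0}^3b^iR_i(\eta)$ and expand
$b^i=(z+\bar z\rho)^i$. This gives the operator product
\begin{equation}
B=\sum_{i=0}^3\sum_{j=0}^i\binom ij z^{i-j}\bar z^{\,j}\;I_j\;\bar z R_i(\eta),
\qquad I_jf=\int_0^\infty ds\,e^{-js}f',
\label{fact}
\end{equation}
where $I_j$ multiplies $e^{\mu t}$ by $1/(\mu+j)$.

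In the strip $|{\rm Im}\,t|<\pi/2$ one has ${\rm Re}\,r>0$. There the
coefficients are analytic and, for every $\Delta$,
\begin{equation}
|z|,\ |\bar z|,\ |\eta|\le1,\qquad {\rm Re}\,V\le0,\qquad
|\bar a|,\ |\bar b|\le1-\rho,\qquad
\left|\frac\rho b\right|=\left|\frac{\rho+\rho r}{1+\rho r}\right|\le1 .
\label{strip}
\end{equation}

\subsection{Initial Distributions}
\label{input}

Fix $0<\lambda<p$ and $0<d\le\pi/2$, and let $|\cdot|$ denote the maximum norm
on the components of $f$. We call $f_0$ \emph{admissible} if it is analytic for
$|{\rm Im}\,t|<d$ and satisfies there
\begin{equation}
|f_0(t)|\le\Phi(t)\equiv\min(|r|^\lambda,|r|^p).
\label{class}
\end{equation}
By linearity the normalization is immaterial. We will often use
$\Phi(t-s)\le e^{-\lambda s}\Phi(t)$.

The function $x^{-\lambda}(1-x)^p$ is admissible with $d=\pi/2$ for every
$\Delta$. Indeed, $|x|\ge|z|$ and $|1-x|\le|\bar z|$ bound it by
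$|r|^p|1+r|^{\lambda-p}\le\Phi$. As $|x|\le1$ in the strip, one may also
multiply it by a polynomial in positive powers of $x$. This covers the ansatz
of Ref.\ \cite{FG}.

The double distribution model for quarks \cite{MR} with profile index $n\ge1$
is covered too. In the DGLAP region it is proportional to
\begin{equation}
\int_0^1d\sigma\,\frac{(\sigma\bar\sigma)^n}{(1-\sigma\Delta)^{2n+1}}\,
\frac{x}{x_\sigma}\,x_\sigma^{-\lambda}(1-x_\sigma)^p,\qquad
x_\sigma=(1+\sigma\Delta r)z .
\end{equation}
Since $|x/x_\sigma|\le1/\sigma$, this is bounded by a multiple of $\Phi$,
uniformly for $\Delta$ bounded away from $1$.

\subsection{The Algorithm}
\label{scheme}

Choose $\gamma$ with $\lambda<\gamma<p$ and an odd $N$, and define
\begin{equation}
\frac1\kappa=\frac1{\gamma-\lambda}+\frac1{p-\gamma},\qquad
E=\sqrt{\pi d\kappa N},\qquad h=\frac{\pi d}{E},\qquad L=Nh=\frac E\kappa .
\label{par}
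\end{equation}
We take $N$ large enough that $E\ge1$. The algorithm has four steps.

\begin{enumerate}
\item Divide the window $\Omega=[-E/(p-\gamma),\,E/(\gamma-\lambda)]$, of
length $L$, into $N$ equal cells with midpoints $t_j$. Set
$v_j(0)=e^{-\gamma t_j}f_0(t_j)$.
\item Build $A_N$ from Eqs.\ (\ref{new}) and (\ref{fact}), factor by factor.
Multiplication by a function $W(t)$ becomes $W_N={\rm diag}\,W(t_j)$. A
convolution which multiplies $e^{\mu t}$ by $\varsigma(\mu)$ becomes the matrix
which multiplies the discrete mode $e^{ik_lt_j}$ by $\varsigma(\gamma+ik_l)$.
Here $k_l=2\pi l/L$ and $|l|<N/2$.
\item Solve $\partial_\tau v=A_Nv$. At LO, $v(\tau)=e^{\tau A_N}v(0)$.
\item On $\Omega$, let $f_N$ be $e^{\gamma t}$ times the trigonometric
interpolant of $v$. Outside $\Omega$, let $f_N=0$.
\end{enumerate}

At LO, applying $A_N$ takes a fixed number of fast Fourier transforms, and no
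integral is evaluated. The same formulas serve for all $\Delta$, including
$\Delta=0$.

\section{Analysis of the Algorithm}
\label{ana}

To treat LO and NLO together, we allow in Eq.\ (\ref{new}) any finite sum
\begin{equation}
(Bf)(t)=\sum_ic_i\int_0^\infty ds\,K_i(t,s)\,w_i(t-s)f(t-s)
\label{gen}
\end{equation}
subject to the following condition.

\medskip\noindent
\emph{Condition H.} The matrix $\Gamma$ is diagonal and nonnegative. The
coefficients $\Gamma,D,c_i$ depend only on $\tau$, and do so continuously. The
functions $K_i$ and $w_i$ are analytic in $t$ for $|{\rm Im}\,t|<\pi/2$.
Uniformly in $t$ and $\Delta$, the $w_i$ are bounded and
$|K_i(t,s)|\le K_*(s)$, where $\int_0^\infty ds\,e^{-\lambda s}K_*(s)<\infty$.

\medskip
Step 2 is then applied under the integral, the shift by $s$ being the
convolution with $\varsigma(\mu)=e^{-\mu s}$. The LO equations satisfy
Condition H by Eqs.\ (\ref{fact}) and (\ref{strip}). The NLO non-singlet
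equations are shown to satisfy it in Sec.\ \ref{nlo}.

Throughout, $0\le\tau\le\tau_{\max}$. The letter $C$ denotes constants which
may depend on $\lambda,\gamma,p,d,\tau_{\max}$ and the bounds in Condition H.
They do not depend on $N$, $\Delta$, $x$ or the input. Errors are measured by
\begin{equation}
\|f\|=\sup_{\Delta<x<1}\left(\frac{x-\Delta}{1-x}\right)^{\gamma}|f(x)|,
\qquad\text{and we put}\qquad \epsilon_N=E^{3/2}e^{-E}.
\end{equation}

\begin{theorem}
\label{t1}
Assume Condition H. For every admissible input and every $0\le\Delta<1$,
\begin{equation}
\|f_N(\tau)-f(\tau)\|\le C\epsilon_N
\le C N^{3/4}\exp\left(-\sqrt{\pi d\kappa N}\right).
\label{main}
\end{equation}
At LO and for $\Delta\le\Delta_0<1$, an error $\epsilon$ is reached with
$O(\ln^2\epsilon^{-1})$ evaluations of the input and the coefficient functions,
and $O(\ln^3\epsilon^{-1}\ln\ln\epsilon^{-1})$ arithmetic operations.
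\end{theorem}

The weight in $\|\cdot\|$ vanishes at $x=\Delta$, the point which determines
the imaginary part of the LO amplitudes. The next result removes the weight.

\begin{theorem}
\label{t2}
Consider the LO equations with $\Delta>0$, and let $0<\theta\le1-\lambda$. Let
$f_0$ be admissible, with
$|\partial_tf_0|\le C\Delta^{-\lambda}(\Delta r)^{-\theta}$ for real $t$. Then
$f(\tau)$ extends continuously to $x=\Delta$. Define $t_*$ by
$e^{(\gamma+\theta)t_*}=\Delta^{-\lambda-\theta}/\epsilon_N$, and let
$\tilde f_N(t)=f_N(\min(t,t_*))$. Then, with $C$ depending also on $\theta$,
\begin{equation}
\sup_{\Delta\le x\le1}|\tilde f_N-f|\le C\Delta^{-\lambda}
\left(\epsilon_N\Delta^{\lambda-\gamma}\right)^{\theta/(\gamma+\theta)}.
\label{cross}
\end{equation}
\end{theorem}

For $f_0=x^{-\lambda}(1-x)^p$ one has
$|\partial_tf_0|\le(\lambda+p)r^\lambda/(1+\Delta r)$, so the hypothesis holds
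with $\theta=1-\lambda$. The natural size of $f$ at $x=\Delta$ is
$\Delta^{-\lambda}$. An accuracy $\epsilon$ relative to that size therefore
needs only $N=O(\ln^2[1/(\epsilon\Delta)])$ points.

\begin{theorem}
\label{t3}
Assume Condition H and $\Delta\le\Delta_0<1$. Consider any deterministic
algorithm which reads $N\ge1$ real linear functionals of the input, such as
point values or moments, possibly chosen adaptively. For each $\tau$ there is
an admissible input on which its error in $\|\cdot\|$ is at least
$\exp(-C\sqrt N)$, with $C$ depending also on $\Delta_0$.
\end{theorem}

By Theorems \ref{t1} and \ref{t3}, a number of data of order
$\ln^2\epsilon^{-1}$ is both sufficient and necessary. We now turn to the
proofs.

\subsection{The Exact Solution}
\label{exact}

We first show that Eq.\ (\ref{new}) has a solution which is analytic for
$|{\rm Im}\,t|<d$ and obeys
\begin{equation}
|f(t,\tau)|\le e^{\omega\tau}\Phi(t).
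\label{apriori}
\end{equation}
Here $\omega$ is a bound for $D+B$ in the norm $\sup|f|/\Phi$ on the strip. By
Condition H it is finite and independent of $\Delta$.

Restrict the integral in $S$ to $s>\delta$ and put
$\Lambda=\int_\delta^\infty d\nu$. With
$X_i(\tau_1)=(V-2\Lambda)\int_{\tau_1}^\tau\Gamma_{ii}$, the equation for the
component $f_i$ becomes
\begin{equation}
f_i(\tau)=e^{X_i(0)}f_{0,i}+\int_0^\tau d\tau_1\,e^{X_i(\tau_1)}
\left[2\Gamma_{ii}\int_\delta^\infty d\nu\,f_i'+(Df+Bf)_i\right]_{\tau_1}.
\end{equation}
The bracket is a bounded operator and $|e^{X_i}|\le1$. Picard iteration
starting from $f_0$ therefore converges to an analytic solution.

If one iterate obeys Eq.\ (\ref{apriori}), the bracket is at most
$(2\Lambda\Gamma_{ii}+\omega)e^{\omega\tau_1}\Phi$. Moreover ${\rm Re}\,V\le0$
gives $|e^{X_i(\tau_1)}|\le\exp(-2\Lambda\int_{\tau_1}^\tau\Gamma_{ii})$. The
product of these two bounds is a total derivative in $\tau_1$. Integrating it
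and adding the first term gives exactly $e^{\omega\tau}\Phi$. So
Eq.\ (\ref{apriori}) holds for all iterates and all $\delta$.

Cauchy's estimate now bounds $\partial_tf$, and through the equation also
$\partial_\tau f$, on compact sets and uniformly in $\delta$. A subsequence
therefore converges locally uniformly as $\delta\to0$. By dominated convergence
its limit solves Eq.\ (\ref{new}), and it obeys Eq.\ (\ref{apriori}).

We also need a \emph{maximum principle} on the real axis. Let $G$ be
continuously differentiable, with $\partial_\tau G=\Gamma(V-2S)G+H$. Let
$\phi(t)>0$ be smooth with $-S\phi\le C\phi$, and suppose that $G/\phi\to0$ for
$|t|\to\infty$, uniformly in $\tau$. Put $n(\tau)=\sup_t|G|/\phi$. Then, for
any constant $c\ge0$,
\begin{equation}
|H|\le C\,[n(\tau)+c]\,\phi\quad\Longrightarrow\quad n(\tau)\le C\,[n(0)+c].
\label{max}
\end{equation}

To see this, let $\hat n=[n(0)+c+\delta]e^{C_1\tau}$ with $\delta>0$. Suppose
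that $n$ reaches $\hat n$ for a first time, in the component $i$ at the point
$t$. There $\partial_\tau|G_i|\ge C_1\hat n\phi$. On the other hand, $V\le0$
and $|G_i(t-s)|-|G_i(t)|\le\hat n[\phi(t-s)-\phi(t)]$. The equation then gives
\[
\partial_\tau|G_i|\le-2\Gamma_{ii}\hat n\,S\phi+|H|\le C\hat n\phi .
\]
This is a contradiction for $C_1>C$, and $\delta\to0$ proves Eq.\ (\ref{max}).

Taking $\phi=r^\gamma$, $c=0$ and $H=(D+B)G$ shows that the solution is unique
among continuously differentiable functions bounded by a multiple of $\Phi$.

\subsection{Stability and Convergence}
\label{conv}

Here we prove Theorem \ref{t1}. On the grid we use the norm $\|v\|_h$, whose
square is $h$ times the sum of the squared moduli of all entries of $v$.

\emph{Stability.} We have $V(t_j)\le0$ and
\begin{equation}
{\rm Re}\,S_1(\gamma+ik)=\int_0^\infty d\nu\,(1-e^{-\gamma s}\cos ks)\ge0 .
\end{equation}
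The discrete shift has norm $e^{-\gamma s}$, so $B_N$ has norm at most
$C\int ds\,K_*e^{-\gamma s}$. Consequently
\begin{equation}
{\rm Re}\,\langle v,A_Nv\rangle_h\le C\|v\|_h^2 .
\label{stab}
\end{equation}
Perturbations thus grow at most by a factor $e^{C\tau}$, for all $N$ and
$\Delta$.

\emph{Periodization.} Put $u=e^{-\gamma t}f$. In this subsection the operators
are understood to be conjugated with $e^{\gamma t}$, so that they act on $u$.
We say that a function has \emph{size} $M$ if it is analytic for
$|{\rm Im}\,t|<d$ and bounded there by $M\Psi$, where $\Psi=|r|^{-\gamma}\Phi$.
The exact solution has size $C$ by Eq.\ (\ref{apriori}).

Let $u$ have size $M$. Since $\int\Psi\,dt=1/\kappa$, shifting the contour in
$\hat u(k)=\int dt\,e^{-ikt}u$ gives $|\hat u(k)|\le Me^{-d|k|}/\kappa$. We
define a grid vector $\Pi u$ by either side of Poisson's formula,
\begin{equation}
(\Pi u)_j=\sum_{m\in\mathbb Z}u(t_j+mL)
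=\frac1L\sum_{l\in\mathbb Z}\hat u(k_l)e^{ik_lt_j}.
\label{poisson}
\end{equation}
Let $u_m$ be the $m$th term of the first sum. Let $u^{(m)}$ be the part of the
second sum with $|l-mN|<N/2$. Then
\begin{equation}
\|u_m\|_h+\|u^{(m)}\|_h\le CMe^{-|m|E}\qquad(m\ne0).
\label{tails}
\end{equation}

For the first term, $\Psi\le e^{-|m|E}$ on $\Omega+mL$, because
$(\gamma-\lambda)L\ge E$ and $(p-\gamma)L\ge E$. On that interval $\Psi^2$ is a
single exponential, hence convex, and its midpoint sum is at most its integral.
For the second term, Parseval's identity and the same convexity argument give
\[
\|u^{(m)}\|_h^2=\frac1L\sum_{|l-mN|<N/2}|\hat u(k_l)|^2
\le CM^2\int_{(2|m|-1)\pi/h}^\infty dk\,e^{-2dk}.
\]
Since $\pi d/h=E$, Eq.\ (\ref{tails}) follows.

\emph{Consistency.} For a multiplication operator $W$,
\begin{equation}
(\Pi Wu-W_N\Pi u)_j=\sum_{m\ne0}\left[W(t_j+mL)-W(t_j)\right](u_m)_j .
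\label{cmult}
\end{equation}
For a convolution, the corresponding difference is
\begin{equation}
\frac1L\sum_{m\ne0}\ \sum_{|l|<N/2}
\left[\varsigma(\gamma+ik_{l+mN})-\varsigma(\gamma+ik_l)\right]
\hat u(k_{l+mN})\,e^{ik_{l+mN}t_j},
\label{cconv}
\end{equation}
because the modes $l$ and $l+mN$ agree on the grid up to a constant phase. On
the real axis $|\partial_tV|\le2$ and $|\partial_kS_1(\gamma+ik)|\le\pi^2/6$.
For $V$ and $S$ the square brackets are therefore at most $C|m|E$. By
Eq.\ (\ref{tails}), both differences have norm at most $CMEe^{-E}$.

A term of $B$ has the form $\int ds\,K\,T_s\,w$, where
$(T_su)(t)=e^{-\gamma s}u(t-s)$. We write
\begin{align}
\Pi KT_sw-K_NT_{s,N}w_N\Pi={}&(\Pi K-K_N\Pi)T_sw
+K_N(\Pi T_s-T_{s,N}\Pi)w\nonumber\\
&+K_NT_{s,N}(\Pi w-w_N\Pi).
\end{align}
The function $wu$ has size $CM$, and $T_swu$ has size $CMe^{-\lambda s}$. The
multiplier of $T_s$ has modulus $e^{-\gamma s}\le e^{-\lambda s}$. By
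Eqs.\ (\ref{tails})--(\ref{cconv}), each of the three terms applied to $u$ has
norm at most $CMK_*(s)e^{-\lambda s}e^{-E}$. This is integrable in $s$.
Altogether, the exact solution satisfies
\begin{equation}
\|\Pi Au-A_N\Pi u\|_h\le CEe^{-E}.
\label{cons}
\end{equation}

\emph{Convergence.} The difference $\xi=v-\Pi u$ obeys
$\partial_\tau\xi=A_N\xi+(A_N\Pi-\Pi A)u$, and $\|\xi(0)\|_h\le Ce^{-E}$ by
Eq.\ (\ref{tails}). Eqs.\ (\ref{stab}) and (\ref{cons}) and Gronwall's
inequality give $\|\xi(\tau)\|_h\le CEe^{-E}$. By the Cauchy--Schwarz
inequality for its Fourier coefficients, the interpolant of $\xi$ is everywhere
at most $h^{-1/2}\|\xi\|_h\le C\epsilon_N$.

On $\Omega$, the interpolant of $\Pi u$ differs from $u$ by at most
\[
\frac2L\sum_{|l|>N/2}|\hat u(k_l)|+\sum_{m\ne0}|u(t+mL)|\le Ce^{-E}.
\]
Outside $\Omega$ we have $|u|\le C\Psi\le Ce^{-E}$. This proves
Eq.\ (\ref{main}).

\emph{Cost.} For $\Delta\le\Delta_0$, the above bounds on $V$, $S_1$ and $B_N$
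show that $\tau A_N$ has norm $Y\le CE$, with $C$ now depending on $\Delta_0$.
Truncate the Taylor series of $e^{\tau A_N}v(0)$ at order $J\ge e^2Y+E$. The
remainder is at most $C\sum_{j>J}(eY/j)^j\le Ce^{-E}$. Thus $O(E)$ applications
of $A_N$ suffice, and each costs $O(N\ln N)$ operations. Taking
$E=O(\ln\epsilon^{-1})$ completes the proof.

This count refers to exact arithmetic. To avoid cancellations in the Taylor sum
one can divide $\tau$ into $O(E)$ steps, which costs at most one more factor of
$E$.

\subsection{The Point $x=\Delta$}
\label{edge}

To prove Theorem \ref{t2}, we show that the divergent terms cancel exactly in
the equation for $G=\partial_tf$. By Eq.\ (\ref{R}),
\begin{equation}
R(b,\eta)=\Gamma+bZ+\eta\tilde R(b,\eta),\qquad
Z=\begin{pmatrix}0&N_F\\0&-N_c\end{pmatrix},
\end{equation}
where $\tilde R$ is a polynomial. Since $\bar z'b=\bar z\rho$,
\begin{equation}
Bf=\Gamma I_0(\bar zf)+\bar zZI_1f
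+\int_0^\infty ds\,\bar z'\eta'\tilde R(b,\eta')f'.
\end{equation}
We differentiate Eq.\ (\ref{new}), using
$\partial_tV=2z-\Delta r/(1+\Delta r)$ and $\partial_tI_0=1$. In the last
integral we hold $t-s$ fixed, so that $\partial_tb=-\bar zb$. The result is
\begin{equation}
\partial_\tau G=\Gamma(V-2S)G+DG+\bar zZI_1G+F,
\end{equation}
\begin{align}
F={}&\Gamma\left(z+\frac1{1+\Delta r}\right)f+z\bar zZI_1f
+\bar z\eta\tilde R(1,\eta)f\nonumber\\
&-\bar z\int_0^\infty ds\,\bar z'\eta'b\,\partial_b\tilde R(b,\eta')f'.
\end{align}
For real $t$, the quantities $z$, $\eta$ and $\eta'b=(x-\Delta)/y$ are all at
most $1/(1+\Delta r)$. With $|f|\le Cr^\lambda$ and $\lambda+\theta\le1$ we
obtain
\begin{equation}
|F|\le\frac{Cr^\lambda}{1+\Delta r}\le C\Delta^{-\lambda}(\Delta r)^{-\theta}.
\end{equation}

Now take $\phi=\Delta^{-\lambda}(\Delta r)^{-\theta}+\delta\,r^\gamma$ with
$\delta>0$. Cauchy's estimate gives $|G|\le C\Phi$, so $G/\phi\to0$ at both
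ends. Since $\theta<1$, we have $-S\phi\le|S_1(-\theta)|\phi$ and
$I_1\phi\le\phi/(1-\theta)$. Eq.\ (\ref{max}) therefore applies with $c=1$ and
with constants independent of $\delta$. Letting $\delta\to0$,
\begin{equation}
|\partial_tf(t,\tau)|\le C\Delta^{-\lambda}(\Delta r)^{-\theta}.
\end{equation}

Hence $f$ has a limit for $t\to\infty$, and for $t\ge t_*$ it differs from
$f(t_*)$ by at most $C\Delta^{-\lambda-\theta}e^{-\theta t_*}$. For
$t\le t_*$, Theorem \ref{t1} gives $|f_N-f|\le C\epsilon_Ne^{\gamma t_*}$. The
choice of $t_*$ makes both bounds equal to the right side of
Eq.\ (\ref{cross}), which proves the theorem.

\subsection{Optimality}
\label{opt}

For Theorem \ref{t3} we construct an input which the algorithm cannot see.
Since evolution is smoothing, we must first show that it cannot shrink such an
input too much.

Let $f_0$ be admissible, $u=e^{-\gamma t}f$ and $n(\tau)=\|f(\tau)\|$. By
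Eq.\ (\ref{apriori}) and Cauchy's estimate, there is a $C_0$ with
$|u|\le C_0e^{-\kappa|t|}$ and $|\partial_tu|\le C_0$ on the real axis. Put
$\ell=1+\ln(C_0/n)$. For $\Delta\le\Delta_0$,
\[
|Vu|\le C(1+|t|)\min(n,C_0e^{-\kappa|t|})\le Cn\ell .
\]
Next, $|u(t)-e^{-\gamma s}u(t-s)|\le\min[2n,(1+\gamma)C_0s]$. Splitting the
integral over $d\nu$ at $s=n/C_0$ gives $\|Sf\|\le Cn\ell$. As $D+B$ is
bounded, $\|Af\|\le Cn\ell$.

It follows that $n$ is Lipschitz in $\tau$ and that $|d\ell/d\tau|\le C\ell$
almost everywhere as long as $n>0$. Therefore
\begin{equation}
\ell(\tau)\le e^{C\tau}\ell(0).
\label{back}
\end{equation}
In particular, $n$ cannot reach zero if $n(0)>0$.

Now consider the $N$ functionals which the algorithm reads when every answer is
zero. The real trigonometric polynomials $T(t)$ with period $\sqrt N$ and
degree at most $N$ form a space of dimension $2N+1$. Hence there is one with
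$\max|T|=1$ such that all $N$ functionals vanish on $\bar z^{\,p}\,T$, placed
in the first component of $f$.

Every Fourier coefficient of $T$ is at most $1$ in modulus. So
$|T|\le(2N+1)e^{\pi^2\sqrt N}$ for $|{\rm Im}\,t|<\pi/2$. Since
$|\bar z|^p\le\Phi$, the two inputs
\begin{equation}
\pm f_0=\pm\frac{e^{-\pi^2\sqrt N}}{2N+1}\,\bar z^{\,p}\,T
\end{equation}
are admissible.

At some point of $[0,\sqrt N]$ one has $|T|=1$, and there $\bar z\ge1/2$ and
$e^{-\gamma t}\ge e^{-\gamma\sqrt N}$. Thus $\ell(0)\le C\sqrt N$, and
Eq.\ (\ref{back}) gives $\|f(\tau)\|\ge\exp(-C\sqrt N)$. The algorithm returns
the same output for $f_0$ and $-f_0$. On one of them its error is therefore at
least $\|f(\tau)\|$, which proves Theorem \ref{t3}.

\subsection{The Non-Singlet Case at NLO}
\label{nlo}

It remains to verify Condition H at NLO. We use the two-loop
$\overline{\rm MS}$ kernel \cite{BFM} in the light-ray form of Braun and
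Manashov, Eqs.\ (12), (49) and (54) of Ref.\ \cite{BM}. In that form the quark
fields at $z_1,z_2$ are moved to $\bar\alpha z_1+\alpha z_2$ and
$\bar\beta z_2+\beta z_1$, with a weight depending on $\alpha$ and $\beta$. For
the combinations of definite charge conjugation, the substitution
$(\alpha,\beta)\to(\bar\beta,\bar\alpha)$ maps the region $\alpha+\beta>1$ onto
$\alpha+\beta<1$, up to a sign. It inverts the ratio
$\zeta=\alpha\beta/(\bar\alpha\bar\beta)$.

The cited formulas then express the two-loop kernel as a multiple of the
one-loop kernel, plus a multiple of the identity, plus the weight
\begin{equation}
\vartheta(\alpha)\delta(\beta)+\vartheta(\beta)\delta(\alpha)
+\chi(\alpha,\beta),\qquad\alpha+\beta<1 .
\label{weight}
\end{equation}
Here $\vartheta$ is a polynomial in
\begin{equation}
\alpha,\quad\ln\alpha,\quad\ln\bar\alpha,\quad\alpha^{-1}\ln\bar\alpha .
\label{list1}
\end{equation}
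The function $\chi$ is a polynomial in these, in the same functions of $\beta$,
and in
\begin{equation}
\ln(1-\alpha-\beta),\quad\zeta,\quad\ln\bar\zeta,\quad
\zeta^{-1}\ln\bar\zeta,\quad{\rm Li}_2(\zeta).
\label{list2}
\end{equation}
The multiple of the one-loop kernel changes $\Gamma$ to
$C_F\{1+(\alpha_s/12\pi)[N_c(4-\pi^2)+5\beta_0]\}$, which is positive for
$N_c=3$ and $N_F\le6$. So only Eq.\ (\ref{weight}) has to be examined.

In momentum space the displacement of the fields produces
$\delta\big(y-x-\alpha(y-\Delta)-\beta y\big)$, acting on $q(y)/y$. For
$x>\Delta$ its support is $\alpha=\sigma\bar b$, $\beta=\bar\sigma\bar a$ with
$0\le\sigma\le1$. Using Eq.\ (\ref{meas}), we obtain a term of the form
(\ref{gen}) with $w=1$ and
\begin{equation}
K(t,s)=\frac{a}{1-\rho}\,\frac\rho b\left[\bar b\,\vartheta(\bar b)
+\bar a\,\vartheta(\bar a)+\bar a\bar b\int_0^1d\sigma\,
\chi(\sigma\bar b,\bar\sigma\bar a)\right].
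\label{K2}
\end{equation}

For complex $t$ in the strip, Eq.\ (\ref{strip}) gives
$|\alpha|+|\beta|\le1-\rho$, and hence
\[
1-|\zeta|\ge\frac{1-|\alpha|-|\beta|}{(1-|\alpha|)(1-|\beta|)}\ge\rho .
\]
Apart from $\ln\alpha$ and $\ln\beta$, all functions in Eqs.\ (\ref{list1}) and
(\ref{list2}) are therefore given by convergent power series in $\alpha$,
$\beta$, $\alpha+\beta$ or $\zeta$. They are analytic in $t$ and bounded by
$C(1+s)$.

The two exceptions are sums of $\ln\sigma$, $\ln\bar\sigma$, $\ln(1-\rho)$,
$\ln\bar z$ and $\ln\eta'$. Powers of the first two are integrable over
$\sigma$. The last two are analytic, with imaginary parts smaller than $\pi/2$
in modulus. By Eq.\ (\ref{ab}), their powers occur in Eq.\ (\ref{K2}) only
together with a factor $\bar z$ or $\eta'$, respectively, and such products are
bounded. Finally, each term in the bracket contains a factor $1-\rho$, while
$|a|\le2$ and $|\rho/b|\le1$. Hence, for some integer $J$,
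\begin{equation}
|K(t,s)|\le C\left(1+s+|\ln s|\right)^J ,
\end{equation}
and Condition H holds for every $\lambda>0$.

At NLO the matrix $B_N$ has to be computed once by integration. By
Eq.\ (\ref{stab}), an error $e^{-E}$ in its norm leaves Eq.\ (\ref{main})
intact. We make no claim about the cost of that step.

\subsection{Comparison with Earlier Work}
\label{comp}

The closest algorithms are those of Refs.\ \cite{FG,FM,Vin,Bert,Freese}, which
use local interpolation or quadrature of fixed order. A piecewise polynomial of
degree $m$ on $N$ cells cannot approximate a smooth nonpolynomial function
better than a constant times $N^{-m-1}$. Such a scheme needs at least of order
$\epsilon^{-1/(m+1)}$ points. This means $\epsilon^{-1/3}$ for the quadratic
scheme of Ref.\ \cite{FG}, and $\epsilon^{-1/6}$ for the fifth order elements
described in Ref.\ \cite{Freese}. Theorem \ref{t1} replaces these powers by
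$\ln^2\epsilon^{-1}$. It also holds uniformly at small $x$ and small asymmetry,
where Ref.\ \cite{Freese} reports a loss of accuracy on its linear grid.

The conformal solutions \cite{Shuv,KM,MKS,MS} are exact at LO, but they require
the conformal moments or a related integral transform of the input. Their
convergence is discussed in Ref.\ \cite{ZJ}. The present algorithm needs only
point values. For $\Delta=0$, high accuracy has been demonstrated numerically
with Chebyshev interpolation \cite{Chili}. We know of no proof of a bound like
Eq.\ (\ref{main}) for either approach.

Several of our tools are standard. The logarithmic map of an interval onto the
line and the rate $\exp(-c\sqrt N)$ come from sinc approximation
\cite{Stenger}. That this rate is nearly optimal for approximating a given
function, which corresponds to $\tau=0$, is also known \cite{Sugi}. The use of
an invisible input is the usual adversary argument \cite{TWW}, and
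Eq.\ (\ref{back}) is in the spirit of classical lower bounds for evolution
equations \cite{AN}. What we add is the form (\ref{new})--(\ref{fact}) of the
nondiagonal kernels, the preservation of analyticity uniformly in $\Delta$, and
the resulting bounds for the evolved distributions.

\section{Conclusions}
\label{concl}

In the variable $\ln[(1-x)/(x-\Delta)]$, the LO nondiagonal evolution operator
in the DGLAP region is built from finitely many multiplications and
convolutions. This leads to an explicit algorithm which is stable for all $N$
and $\Delta$ and converges like $\exp(-c\sqrt N)$. No method based on $N$
linear measurements of the input achieves a better order in the exponent. Both
statements extend to the NLO non-singlet equations, and at LO the error is
controlled up to and including $x=\Delta$.

The constants in our bounds have not been optimized, so the accuracy at which
the method overtakes existing codes has to be found by an implementation. We
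have not treated the ERBL region, which those codes cover. For the NLO singlet
and higher order kernels, Theorems \ref{t1} and \ref{t3} reduce the problem to
Condition H, which we have not checked in these cases.

\end{document}
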